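\documentclass[11pt, oneside]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\def\sm{\setminus}
\def\K{\vec{K}}

\begin{document}

\title{Immersing complete digraphs by counting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
DeVos, McDonald, Mohar and Scheide proved that a simple Eulerian digraph of minimum degree at least $t(t-1)$ immerses the complete digraph on $t$ vertices. We give a short proof which uses only an edge count and Menger's Theorem. It needs no uncrossing, cut trees, splitting theorems or disjoint arborescences. The proof also gives a little more: average outdegree at least $(t-1)^2+1$ is enough.
\end{abstract}

\section{Introduction}

Digraphs in this note are finite and have at least one vertex. A digraph is \emph{simple} if it has no loops and no two edges with the same tail and the same head. It may contain \emph{digons}, that is, pairs of edges $xy$ and $yx$. We write $\K_t$ for the \emph{complete digraph}, the simple digraph with $t$ vertices and all $t(t-1)$ possible edges. A digraph is \emph{Eulerian} if at each vertex the indegree equals the outdegree, and this common value is the \emph{degree} of the vertex. We do not require an Eulerian digraph to be connected.

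An \emph{immersion} of $\K_t$ in a digraph $D$ consists of $t$ distinct vertices, called \emph{terminals}, and a directed path from $x$ to $y$ for each ordered pair $(x,y)$ of distinct terminals, such that no two of the paths share an edge. The paths are allowed to pass through terminals.

Large in- and outdegrees do not force an immersion of $\K_3$ in a general simple digraph (see \cite{DMMS}). For Eulerian digraphs the situation is different, as the main theorem of DeVos, McDonald, Mohar and Scheide shows.

\begin{theorem}[\cite{DMMS}]
\label{thm:quadratic}
If $D$ is a simple Eulerian digraph in which all degrees are at least $t(t-1)$, then $D$ immerses $\K_t$.
\end{theorem}

The original proof uncrosses cuts against a nested sequence of vertex sets, applies Mader's Directed Splitting Theorem to obtain a highly edge-connected digraph, and finishes with Edmonds' Disjoint Arborescence Theorem. The same authors later gave a shorter proof \cite{DMMS2}, the simplest earlier one that we know. There the nested sets are replaced by the Gomory--Hu Theorem, while the theorems of Mader and Edmonds are still used. Our purpose is to do without all three results. In doing so we obtain the following stronger statement.

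\begin{theorem}
\label{thm:average}
Let $t \ge 2$. If $D$ is a simple Eulerian digraph with average outdegree at least $(t-1)^2+1$, then $D$ immerses $\K_t$.
\end{theorem}

Let $f(t)$ be the least minimum degree which forces an immersion of $\K_t$ in a simple Eulerian digraph. Theorem~\ref{thm:average} gives $f(t) \le (t-1)^2+1$. Better bounds are known at both ends of the range, and we do not recover them. A separate argument in \cite{DMMS} shows that $f(t)=t-1$ for $t \le 4$. Gir\~ao and Letzter \cite{GL} proved that $f(t) \le \alpha t$ for an unspecified constant $\alpha$, which supersedes the quadratic bound on $f$ when $t$ is large. Their proof is much longer, and relies on sublinear expanders and on the linear bound for undirected graphs.

For a set $X$ of vertices in a digraph, let $d^+(X)$, $d^-(X)$ and $e(X)$ count the edges which leave $X$, enter $X$, and have both ends in $X$, respectively. In an Eulerian digraph, summing outdegree minus indegree over $X$ shows that $d^+(X)=d^-(X)$. The only result we use without proof is the following.

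\begin{theorem}[Menger's Theorem; see \cite{BJG}]
\label{thm:menger}
Let $x$ and $y$ be distinct vertices of a digraph. If every vertex set containing $y$ but not $x$ is entered by at least $k$ edges, then there are $k$ edge-disjoint directed paths from $x$ to $y$.
\end{theorem}

This gives a cut condition under which all the paths of an immersion can be routed through one vertex. The routing is due to Seymour and Wollan in the undirected case (see \cite{Wo} and \cite{DMMS2}). To adapt it to digraphs we add the standard fact, also used in \cite{DMMS}, that edge-disjoint paths between two vertices of an Eulerian digraph can be matched by equally many return paths.

\begin{corollary}
\label{cor:star}
Let $t \ge 2$, let $v$ be a vertex of an Eulerian digraph $D$, and let $U \subseteq V(D) \sm \{v\}$ have size $t-1$. Suppose that
\[ (\star) \qquad d^-(Z) \ge (t-1)\,|Z \cap U| \quad \mbox{for every } Z \subseteq V(D) \sm \{v\}. \]
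Then $D$ immerses $\K_t$ with terminal set $U \cup \{v\}$.
\end{corollary}

\begin{proof}
Put $k=(t-1)^2$. Add a new vertex $w$ and join it to each vertex of $U$ by $t-1$ digons. The new digraph is Eulerian, and $w$ has degree $k$. A set $Y = Z \cup \{w\}$ with $Z \subseteq V(D) \sm \{v\}$ is entered by $d_D^-(Z) + (t-1)|U \sm Z| \ge k$ edges, so there are $k$ edge-disjoint directed paths from $v$ to $w$. Each of them enters such a set $Y$ once more than it leaves it. Hence at least $k$ edges leaving $Y$ are unused, and Menger's Theorem finds $k$ edge-disjoint directed paths from $w$ to $v$ among the unused edges.

These $2k$ paths use all $2k$ edges at $w$. Deleting $w$ therefore leaves, for each $u \in U$, exactly $t-1$ paths from $u$ to $v$ and $t-1$ paths from $v$ to $u$. The same holds for $u=v$ if we add paths of length zero. Now, for each ordered pair $(x,y)$ of distinct vertices in $U \cup \{v\}$, follow one of the paths from $x$ to $v$ by one of the paths from $v$ to $y$, using no path twice. The resulting walks are edge-disjoint, and each contains a directed path with the same ends.
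\end{proof}

It remains to find $v$ and $U$, which we do in Section~\ref{sec:dense} by taking a minimal set of vertices spanning many edges. This device goes back to Mader's work on highly connected subgraphs \cite{Ma}. The usual edge-connectivity version of it, with the count $e(X) > r(|X|-1)$, gives more than $r$ edges across every bipartition of $X$. Taking directions into account halves this number, which is too little for $(\star)$. We use the count $e(X) > r(|X|-2)+2$ instead. This essentially doubles the bound, except when one side is a single vertex, and that case is easy to handle. The same effect is familiar from circuits of the planar rigidity matroid, whose edge-cuts of size three all separate a single vertex (see \cite{JJ}). What we believe to be new is that such a count yields $(\star)$ directly.

\section{A minimal dense set}
\label{sec:dense}

This section proves Theorems~\ref{thm:quadratic} and~\ref{thm:average}. Both follow from Corollary~\ref{cor:star} and the next result.

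\begin{theorem}
\label{thm:centre}
Let $t \ge 2$ and let $D$ be a simple Eulerian digraph with average outdegree at least $(t-1)^2+1$. Then there exist a vertex $v$ and a set $U \subseteq V(D) \sm \{v\}$ of size $t-1$ which satisfy $(\star)$.
\end{theorem}

\begin{proof}
Put $r=(t-1)^2+1$, and call a set $X \subseteq V(D)$ \emph{dense} if
\[ |X| \ge 2 \qquad \mbox{and} \qquad e(X) > r(|X|-2)+2. \]
Since $r \ge 2$ and $D$ has at least $r|V(D)|$ edges, $V(D)$ is dense. Let $X$ be a minimal dense set, and let $v \in X$ have the largest number of outneighbours in $X$, say $\Delta$.

\begin{claim}
\label{claim:degree}
$\Delta \ge (t-1)^2$.
\end{claim}

As $D$ is simple, $\Delta \le |X|-1$. Thus
\[ r(|X|-2)+2 < e(X) \le \Delta|X| \le \Delta(|X|-2) + 2(|X|-1) = (\Delta+2)(|X|-2)+2. \]
It follows that $\Delta+2>r$, which is the claim.

\begin{claim}
\label{claim:cuts}
Let $Z \subseteq V(D) \sm \{v\}$. If $|Z \cap X| = 1$ then $d^-(Z) \ge t-1$, and if $|Z \cap X| \ge 2$ then $d^-(Z) \ge (t-1)^2$.
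\end{claim}

Write $A = X \cap Z$ and $B = X \sm Z$, so that $A \neq \emptyset$ and $v \in B$. If $B=\{v\}$, then $\Delta$ edges from $v$ enter $Z$, and Claim~\ref{claim:degree} gives both bounds. Otherwise $e(B) \le r(|B|-2)+2$, by the minimality of $X$. Every edge between $A$ and $B$ enters or leaves $Z$, and $D$ is Eulerian, so
\[ 2d^-(Z) = d^-(Z)+d^+(Z) \ge e(X)-e(B)-e(A) > r|A| - e(A). \]
If $|A|=1$, the right side is $r \ge 2(t-1)$. If $|A| \ge 2$, then minimality also gives $e(A) \le r(|A|-2)+2$, so the right side is at least $2r-2 = 2(t-1)^2$. This proves the claim.

\medskip

By Claim~\ref{claim:degree} we can choose a set $U$ of $t-1$ vertices in $X \sm \{v\}$. Since $|Z \cap U| \le \min\{|Z \cap X|,\, t-1\}$ for every $Z$, Claim~\ref{claim:cuts} implies $(\star)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:quadratic} and~\ref{thm:average}]
Theorem~\ref{thm:average} is obtained by applying Corollary~\ref{cor:star} to the vertex and set given by Theorem~\ref{thm:centre}. Theorem~\ref{thm:quadratic} is trivial for $t=1$. For $t \ge 2$ it is a special case of Theorem~\ref{thm:average}, because $t(t-1) \ge (t-1)^2+1$.
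\end{proof}

There is little room left in this approach. Taking $Z = V(D) \sm \{v\}$ in $(\star)$ shows that $v$ must have degree at least $(t-1)^2$, so Theorem~\ref{thm:centre} fails for every regular digraph of smaller degree. To prove that $f(t) < (t-1)^2$, one has to give up routing all the paths through a single vertex.

\end{document}
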